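\documentclass[11pt]{amsart}
\usepackage{amssymb}
\DeclareMathOperator{\ad}{ad}
\newcommand{\F}{\mathbb F}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Thin Lie algebras in characteristic two]{A short proof of the structure theorem for thin Lie algebras in characteristic two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Avitabile, Jurman and Mattarei described a thin Lie algebra of characteristic two up to its second diamond. We give a short, self-contained proof of their theorem, with the same bound on the dimension. Modulo a suitable additive subgroup, the structure constants beyond the diamond are binomial coefficients. One application of the Jacobi identity then shows that certain two-step centralizers coincide, according to the binary digits of their indices. This replaces both the case analysis of the original proof and its use of the theory of Lie algebras of maximal class.
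\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\F$ is a field of characteristic two. A graded Lie algebra $L=\bigoplus_{i\ge1}L_i$ over $\F$, of finite or infinite dimension, is \emph{thin} if $\dim L_1=2$ and the \emph{covering property} holds: $[u,L_1]=L_{i+1}$ for every $i$ and every nonzero $u\in L_i$. Its two-dimensional components are called \emph{diamonds}. One requires that there be a diamond other than $L_1$, and the earliest of these, $L_k$, is the \emph{second diamond}. Write $L^j=\bigoplus_{i\ge j}L_i$.

For $2\le j\le k-2$ the \emph{two-step centralizer} $C_j=C_{L_1}(L_j)$ is a line in $L_1$. If $0\ne x\in L_1$, then $M=L/([L_{k-1},x]+L^{k+1})$ is a graded Lie algebra of maximal class. Its two-step centralizers are $C_2,\dots,C_{k-2}$, followed by $\F x$ at index $k-1$. If $j_1<j_2<\cdots$ are the indices at which these differ from $C_2$, the \emph{constituent lengths} of $M$ are $j_1,\ j_2-j_1,\ j_3-j_2,\dots$.

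\begin{theorem}[{Avitabile, Jurman, Mattarei \cite[Theorem 2.2]{AJM}}]\label{main}
Let $L$ be a thin Lie algebra of characteristic two with second diamond $L_k$ and $\dim L>(4k+1)/3$. Suppose that $L/L^k$ is not metabelian but $L/L^6$ is. Let $C_2=\F y$ and $C_Q=\F x$ be the first two distinct two-step centralizers, at their first occurrence, and let $M=L/([L_{k-1},x]+L^{k+1})$. Then:
\begin{enumerate}
\item $M$ has exactly two distinct two-step centralizers;
\item the sequence of constituent lengths of $M$ is either
\[
Q,\ Q-2\qquad\text{or}\qquad Q,\ Q-1,\ \underbrace{Q,\dots,Q}_{2r-3},\ Q-1,
\]
where $Q$ and $r$ are powers of two;
\item $k+1$ is a power of two.
\end{enumerate}
\end{theorem}

\subsection*{Previous work}
In odd characteristic $L/L^k$ is metabelian once $\dim L$ is large enough, by Caranti and Jurman \cite{CJ}. Theorem~\ref{main} corrected an earlier treatment of characteristic two \cite{J99}, and the proof in \cite{AJM} is the only one I know of. It uses the theorems on constituent lengths of Caranti, Mattarei and Newman \cite{CMN}, and a result on algebras with three two-step centralizers taken from the classification of algebras of maximal class \cite{CN,J05}. It then goes through a further proposition on constituents, eight lemmas, and a long analysis of the possible beginnings and ends of the constituent sequence.

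Mattarei \cite{M1} later simplified the proofs of the theorems on constituent lengths, and of the determination of $k$ when $L/L^k$ is metabelian \cite{AJ}. For the non-metabelian case he refers to \cite{AJM}. The recent classification of Nottingham algebras \cite{ACM} assumes characteristic greater than three.

\subsection*{What is new}
Sections \ref{sec:red}--\ref{sec:S} prove Theorem~\ref{main} from the definitions. The only result quoted is Lucas' theorem: $\binom ab$ is odd if and only if every power of two in the binary expansion of $b$ occurs in that of $a$. The new ingredients are a congruence for the structure constants beyond the diamond (Lemma~\ref{cong}) and the resulting rule \eqref{rule} for comparing centralizers. The congruence does not involve the unknown centralizers, so there are no constituent patterns to enumerate.

In \cite{AJM} assertion (3) comes last. Here it comes first, and needs neither of the metabelian hypotheses.

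\begin{theorem}\label{power}
Let $L$ be a thin Lie algebra of characteristic two with second diamond $L_k$, where $k\ge5$, and $\dim L>(4k+1)/3$. Then $k+1$ is a power of two.
\end{theorem}

This includes constituent sequences beginning with $4,2$, a case left open at the end of \cite[Section 2]{AJM}. An appendix, which is not needed for the proofs, shows that assertion (2) can fail in that case.

Several devices are borrowed. The derivation arguments for $(\ad y)^2=0$ and $(\ad x)^Q=0$ appear in \cite{M2} and \cite{ACM}, and the generator $x+y$ is used in \cite{CM}. Double gradings are used in \cite{AJM,ACM}, and our reduction to a bigraded algebra is akin to the specialization of centralizers in \cite{CN}. The proof of Theorem~\ref{power} ends by expanding $[u,u]=0$ in the same degree as \cite[Section 5.4]{AJM} does.

\subsection*{Notation}
Brackets are left-normed, so $[a,b,c]=[[a,b],c]$, and $[a,b^s]$ stands for $[a,b,\dots,b]$ with $s$ entries $b$. The \emph{$2$-part} of a positive integer is the largest power of two dividing it.

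\section{Reduction to a bigraded algebra}\label{sec:red}

In this section and the next, $L$ satisfies the hypotheses of Theorem~\ref{power}. Choose a basis $x,y$ of $L_1$ with $C_2=\F y$, and put
\[
N=k+1,\qquad S=\{\,j: 2\le j\le k-2,\ [L_j,y]\neq0\,\}.
\]
The map $(\ad y)^2$ is a derivation and kills $x$ and $y$, so it is zero. In particular,
\begin{equation}\label{gap}
\text{$S$ contains no two consecutive integers.}
\end{equation}

Let $v$ span $L_{k-1}$, so that $[v,x],[v,y]$ is a basis of $L_k$. Since $\dim L>(4k+1)/3\ge k+2$, we have $L_{k+1}\ne0$. As $[v,y,y]=0$, the covering property shows that $[v,y,x]$ spans $L_{k+1}$. Hence $\ad x$ kills a nonzero element of $L_k$. By the covering property $\ad y$ does not kill that element, and so $[v,x,y]\ne0$.

\begin{lemma}\label{red}
There is a Lie algebra $G=\bigoplus_{i\ge1}G_i$, generated by a basis $x,y$ of $G_1$, with these properties.
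\begin{enumerate}
\item[(a)] $G$ has a second grading, by \emph{weight}, in which $x$ has weight $0$ and $y$ has weight $1$.
\item[(b)] $\dim G_i=\dim L_i$ for all $i$.
\item[(c)] For $2\le j\le k-2$, exactly one of $x,y$ centralizes $G_j$. It is $x$ if $j\in S$, and $y$ otherwise.
\item[(d)] If $v$ spans $G_{k-1}$, then $[v,x,x]=[v,y,y]=0$, while $[v,x,y]$ and $[v,y,x]$ are nonzero and each spans $G_{k+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Filter $L$ by letting $F_i^d$ be the span of the Lie monomials of length $i$ in $x,y$ with at least $d$ entries $y$. The associated graded algebra $G$, with $G_i=\bigoplus_d F_i^d/F_i^{d+1}$, is generated by the classes of $x,y$ and satisfies (a) and (b). Since left-normed monomials suffice to span $F_i^d$,
\[
F_{i+1}^d=[F_i^d,x]+[F_i^{d-1},y].
\]
For $2\le j\le k-1$ there is a $w$ with $F_j^w=L_j$ and $F_j^{w+1}=0$. Then $F_{j+1}^{w+1}=[L_j,y]$ and $F_{j+1}^{w+2}=0$, so $[G_j,y]\ne0$ if and only if $[L_j,y]\ne0$. The spaces $[G_j,x]$ and $[G_j,y]$ have different weights and span $G_{j+1}$, so (c) follows. For $j=k-1$, one more step gives $F_{k+1}^{w+1}=L_{k+1}$ and $F_{k+1}^{w+2}=[L_{k-1},y,y]=0$. Thus $[v,x,y]$ and $[v,y,x]$ remain nonzero in $G$, and $G_{k+1}$ has weight $w+1$. This gives (d).
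\end{proof}

We work in $G$ until the last step of Section~\ref{sec:S}.

\section{The structure constants beyond the diamond}

Put $z=x+y$ and $e_i=[y,z^{i-1}]$ for $i\ge1$. By Lemma~\ref{red}(c), the element $e_i$ spans $G_i$ for $2\le i\le k-1$, and
\begin{equation}\label{step}
\bigl([e_i,x],\,[e_i,y]\bigr)=
\begin{cases}(0,\,e_{i+1})&\text{if }i\in S,\\ (e_{i+1},\,0)&\text{if }i\notin S\end{cases}
\qquad(1\le i\le k-2).
\end{equation}
Iterating the Jacobi identity gives the usual formula
\begin{equation}\label{jac}
[e_i,e_j]=\sum_{s=0}^{j-1}\binom{j-1}{s}[e_{i+j-1-s},\,y,\,z^s].
\end{equation}
Take $v=e_{k-1}$, and put $f_h=[v,y,z^h]\in G_{k+h}$ for $h\ge0$. By Lemma~\ref{red}(d) we have $f_1=[v,y,x]\neq0$ and $[v,x,y]=(1+\nu)f_1$ for some scalar $\nu\ne1$. Hence
\begin{equation}\label{dia}
e_{k+1}=\nu f_1,\qquad [e_{k-1},y]=f_0,\qquad [e_k,y]=f_1+e_{k+1}.
\end{equation}

Define additive subgroups $E_i$ of $G_i$ by
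\[
E_i=\{0,e_i\}\quad(i\le k+1),\qquad E_{i+1}=[E_i,x]+[E_i,y]\quad(i\ge k+1),
\]
and let $E=\bigoplus_iE_i$. It is essential that we do not take the $\F$-span: thus $f_1\notin E$ even when $\nu\ne0$. Also $f_0\notin E$, because $e_k=[v,x]+[v,y]$. Clearly $[E,z]\subseteq E$, and so $E$ contains every $e_i$. By \eqref{step} and the definition of $E$, it also contains $[e_i,y]$ for all $i\ne k-1,k$. Congruences between elements of $G$ are taken modulo $E$.

\begin{lemma}\label{cong}
If $i,j\ge1$ and $i+j=k+h$ with $h\ge0$, then $[e_i,e_j]\equiv\binom jh f_h$.
\end{lemma}

\begin{proof}
All terms of \eqref{jac} lie in $E$ except possibly those with $s=h$ and $s=h-1$. By \eqref{dia} these two are congruent to $\binom{j-1}{h}f_h$ and $\binom{j-1}{h-1}f_h$.
\end{proof}

For $h\ge1$, say that $j$ \emph{matches} $h$ if
\[
h+2\le j\le k-2,\qquad \binom jh\text{ is odd},\qquad \binom j{h+1}\text{ is even}.
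\]

\begin{lemma}\label{key}
Let $h\ge1$.
\begin{enumerate}
\item[(a)] If $3(h+1)\le N$, then $G_{k+h}=\F f_h\ne0$ and $E_{k+h}=\{0,\nu f_h\}$. In particular $f_h\notin E$.
\item[(b)] If $3(h+2)\le N$, then exactly one of $x,y$ centralizes $f_h$. For every $j$ matching $h$, it is the one that centralizes $e_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assertion (a) holds for $h=1$. Suppose that it holds up to $h$ and that $3(h+2)\le N$. We prove (b) for $h$ and (a) for $h+1$.

Let $j$ match $h$, let $t\in\{x,y\}$ centralize $e_j$, and put $i=k+h-j\le k-2$. Lemma~\ref{cong} gives $[e_i,e_j]\equiv f_h$ and $[e_{i+1},e_j]\equiv0$. Since $[E_{k+h},t]\subseteq E$ and $[e_i,t]\in\{0,e_{i+1}\}$, we get
\[
[f_h,t]\equiv[[e_i,e_j],t]=[[e_i,t],e_j]\equiv0 .
\]
So $[f_h,t]$ lies in $E_{k+h+1}$, the additive group generated by $\nu[f_h,x]$ and $\nu[f_h,y]$. These two elements lie in different weight spaces, because $G_{k+h}$ is one-dimensional. Therefore $[f_h,t]$ equals $0$ or $\nu[f_h,t]$. As $\nu\ne1$, we conclude that $[f_h,t]=0$.

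Some $j$ does match $h$. Indeed, if $P$ is the least power of two greater than $h+1$, then $h+P\le3h+2\le k-2$, and $h+P$ matches $h$ by Lucas' theorem. Hence one of $[f_h,x]$, $[f_h,y]$ is zero and the other is $f_{h+1}$. It follows that $G_{k+h+1}=\F f_{h+1}$ and $E_{k+h+1}=\{0,\nu f_{h+1}\}$. Finally $f_{h+1}\ne0$, since otherwise
\[
\dim L=\dim G=k+h+2\le k+N/3=(4k+1)/3.\qedhere
\]
\end{proof}

Part (b) gives our rule for comparing centralizers:
\begin{equation}\label{rule}
\text{if $j$ and $j'$ match $h$, and $3(h+2)\le N$, then $j\in S\iff j'\in S$.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{power}]
Let $m$ be the $2$-part of $N$, and suppose $N\ne m$. Then $3m\le N$, so $f_{m-1}\notin E$, by Lemma~\ref{key}(a) if $m>1$ and as noted earlier if $m=1$. The integer $j=(N+m)/2-1$ is congruent to $-1$ modulo $m$, and $2j=k+(m-1)$. Lemma~\ref{cong} gives the contradiction
\[
0=[e_j,e_j]\equiv\binom j{m-1}f_{m-1}=f_{m-1}.\qedhere
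\]
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:S}

Assume the hypotheses of Theorem~\ref{main}, and use its elements $x,y$ in the preceding sections. The hypotheses force $k>6$, so Theorem~\ref{power} shows that $N$ is a power of two. This is assertion (3).

The set $S$ is nonempty. Otherwise, in $L/L^k$, the centralizer of the derived algebra would be an ideal containing $y$, and would therefore contain the derived algebra. By definition $Q=\min S$. If $u$ spans $L_{Q-1}$, then $[u,[y,x]]=[u,x,y]$ is a nonzero element of $[L^2,L^2]$ of degree $Q+1$. Since $L/L^6$ is metabelian, $Q\ge5$.

For $j\le k-2$, expand $[e_1,e_{j+1}]$ by \eqref{jac}. The term with $s=0$ equals the left-hand side. By \eqref{step} the other terms are multiples of $e_{j+2}\ne0$, and comparing coefficients we find that
\begin{equation}\label{par}
\sum_{g\in S,\ g\le j}\binom j{g-1}\quad\text{is even.}
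\end{equation}

\medskip\noindent\textbf{Step 1.} \emph{$Q$ is even, $Q\ge8$ and $N\ge16$.}

Taking $j=Q$ in \eqref{par} shows that $Q$ is even. Hence $6\le Q\le N-3$, and so $N\ge16$. Taking $j=7$ shows that $S\cap\{6,7\}$ has an even number of elements. By \eqref{gap} it is empty.

\medskip\noindent\textbf{Step 2.} \emph{Every even element of $S$, and in particular $Q$, is a power of two.}

Let $j$ be the least counterexample and $d$ its $2$-part. Then $3d\le j<N$, so $4d\le N$. Put $j'=6$ if $d=2$, and $j'=d+2$ otherwise. Then $j'$ is even, is less than $j$ and is not a power of two, so $j'\notin S$. Both $j$ and $j'$ match $d$, so \eqref{rule} forces $3(d+2)>N$.

As $N\ge\max(16,4d)$, this leaves only $d=4$, $N=16$, $j=12$. In that case $10,11,13\notin S$ by minimality and \eqref{gap}, so \eqref{jac} gives $[e_{10},e_4]=e_{14}=v$. This is impossible, because $y$ centralizes $e_{10}$ and $e_4$ but not $v$.

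\medskip\noindent\textbf{Step 3.} \emph{Every odd element of $S$ is congruent to $-1$ modulo $Q$.}

Let $j$ be the least counterexample and $d$ the $2$-part of $j+1$, so that $2\le d\le Q/2$. Since $j>Q$, we have $3d\le j+1<N$. Hence $4d\le N$, and $3(d+1)\le N$ because $N\ge16$. Both $j$ and $3d-1$ are congruent to $d-1$ modulo $2d$, so both match $d-1$. By \eqref{rule} we have $3d-1\in S$. Thus $j=3d-1$ by minimality, and $j>Q$ forces $Q=2d$.

By minimality and Step 2, the only element of $S$ below $j$ is $Q$. So \eqref{par} says that $\binom{3d-1}{2d-1}+j$ is even. But the binomial coefficient is even by Lucas' theorem, and $j$ is odd.

\medskip\noindent\textbf{Step 4.} \emph{Put $n=N/Q$. Then $S=\{Q\}\cup\{aQ-1:2\le a<n\}$, and $C_j=\F x$ for all $j\in S$.}

We return to $L$. As $Q$ is a power of two, $(\ad x)^Q$ is a derivation. It kills $x$ and $y$, so it is zero. Since $L_2,\dots,L_{k-1}$ are one-dimensional,
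\begin{equation}\label{win}
\text{any $Q$ consecutive integers in $[2,k-1]$ include a $j$ with $[L_j,x]=0$.}
\end{equation}
Such a $j$ is not $k-1$, and it belongs to $S$.

By Steps 2 and 3, every element of $S$ is congruent to $0$ or $-1$ modulo $Q$. Also $S\subseteq[Q,nQ-3]$. If $n=2$ this gives $S=\{Q\}$, as required. If $n>2$, then \eqref{par} with $j=2Q-1$, where all the binomial coefficients are odd, gives $2Q-1\in S$.

Suppose inductively that $aQ-1\in S$, where $2\le a<n$. By \eqref{gap} we have $aQ\notin S$, so $S$ does not meet $[aQ,(a+1)Q-2]$. Applying \eqref{win} to $[aQ-1,(a+1)Q-2]$ gives $C_{aQ-1}=\F x$. If $a+1<n$, applying it to $[aQ,(a+1)Q-1]$ gives $(a+1)Q-1\in S$. This completes Step 4.

\medskip
The two-step centralizers of $M$ are therefore $\F x$ at the indices in $S$ and at $k-1=nQ-2$, and $\F y$ elsewhere. This is assertion (1). The number $n$ is a power of two. The constituent lengths are $Q,Q-2$ if $n=2$. If $n=2r>2$ they are $Q,Q-1$, then $Q$ repeated $2r-3$ times, then $Q-1$. This is assertion (2), and Theorem~\ref{main} is proved. \qed

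\appendix
\section{The hypothesis on $L/L^6$ cannot be dropped}

The authors of \cite{AJM} remark that they know of no counterexample to Theorem~\ref{main} when $Q=4$. The formula of Lemma~\ref{cong} suggests a finite-dimensional one. We make no claim about infinite-dimensional algebras.

Let $N\ge16$ be a power of two and $k=N-1$. Take a vector space with basis $z,e_1,\dots,e_k,f_0,\dots,f_{k-1}$, where $z$, $e_i$, $f_h$ have degrees $1$, $i$, $k+h$. Define a symmetric product on this basis by
\begin{gather*}
[e_i,z]=e_{i+1},\quad [f_h,z]=f_{h+1},\quad [f_h,e_1]=(h+1)f_{h+1},\quad [f_h,e_2]=f_{h+2},\\
[e_i,e_j]=c_{ij}e_{i+j}+\binom jh f_h\qquad(h=i+j-k).
\end{gather*}
Here $c_{i1}=c_{1i}=i+1$ and $c_{i2}=c_{2i}=1$ for $i\ge3$. All other $c_{ij}$, all other products, and all symbols with subscripts out of range are zero.

The last formula is symmetric, since $\binom ih\equiv\binom{h-1-j}{h}\equiv\binom jh\pmod2$ for $0\le h<N$. It vanishes when $i=j$. Indeed, if $2(j+1)=N+h+1$ and $0<h+1<N$, then $h+1$ has a larger $2$-part than $j+1$, and $(j+1)\binom jh=(h+1)\binom{j+1}{h+1}$ shows that $\binom jh$ is even.

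This alternating algebra is generated by $z$ and $y=e_1$. The elements whose adjoint maps are derivations form a subalgebra, so for the Jacobi identity it suffices to show that $\ad z$ and $\ad y$ are derivations. This is immediate on pairs of basis elements involving $z$ or some $f_h$, treating $\ad z$ first. On a pair $e_i,e_j$, the condition for $\ad z$ is Pascal's rule together with $c_{ij}=c_{i+1,j}+c_{i,j+1}$. For $\ad y$ the nontrivial cases are $i,j\ge3$ and $i>j=2$. With $h=i+j-k$, they reduce respectively to the following congruences modulo $2$:
\begin{align*}
(h+1)\binom jh&\equiv(i+1)\binom j{h+1}+(j+1)\binom{j+1}{h+1},\\
\binom1{h+1}+(h+1)\binom2h&\equiv h\binom2{h+1}+\binom1{h-1}.
\end{align*}
The first follows from Pascal's rule, $i+j\equiv h+1$ and $(h+1)\binom j{h+1}=(j-h)\binom jh$. The second holds by inspection for $-1\le h\le2$, and is trivial otherwise.

We have $[e_{k-1},y]=e_k+f_0$, $[e_k,z]=0$ and $[e_k,y]=[f_0,y]=[f_0,z]=f_1$. So the algebra is thin, with second diamond in degree $k$ and dimension $2k+1>(4k+1)/3$. For $2\le j\le k-2$, the centralizer $C_j$ is $\F(z+y)$ if $j\ge4$ is even, and $\F y$ otherwise. The constituent lengths of $M$ are thus $4,2,2,\dots,2$, with $N/2-3\ge5$ entries equal to $2$. Hence assertion (2) of Theorem~\ref{main} fails.

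\end{document}
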